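# Quantum error correction under unknown noise drift by syndrome-triggered echo

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum code tailored to one dominant error loses its advantage when the axis of that error drifts. Adaptive schemes respond by estimating the axis and rotating the code. Given the exact drift, the BRAVE scheme of Guatto *et al.* improves on static codes by factors of up to 3.1 for qubits and 3.4 for qutrits. We show that, for the same noise, the drift need be neither known nor estimated. We introduce the Syndrome-Triggered Echo Protocol (STEP), in which a fixed repetition code turns each error into a heralded logical phase that later errors cancel. For error probability $p$ and drift speed $v$, STEP stores a qubit or qudit at the error rate of an oracle that knows the axis, up to an additive $O(v^2/p)$, with a readout delay of $O(1/p)$ rounds. On the main BRAVE benchmark at $p=10^{-2}$, the proven gain over the five-qubit perfect code is 3.25 with three qubits and 96 with five. For slow drift the latter gain grows as $1/p$. For qubit drifts with $r$ bounded derivatives and frequency scale $\Omega$, feedback lowers the excess rate to $O(p(\Omega/p)^{2r})$. We prove that the resulting lifetime is optimal, up to constants, among all strategies on three qubits. Syndrome-based frame tracking reaches the oracle lifetime only if the drift is slower by a factor of order $p$.

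## I. Introduction

Quantum error correction (QEC) is cheaper when the noise has a known structure. Three qubits correct one error about a known axis, whereas an arbitrary single-qubit error requires five [2]. This saving is fragile. If the axis moves by an angle $\delta$, the three-qubit code suffers undetected logical errors at a rate of order $p\delta^2$.

The usual remedy is to follow the noise. Florjanczyk and Brun inferred a dephasing axis from syndromes and realigned an asymmetric code with it [3]. Syndrome data have also been used to steer control parameters [4,5], recently with regret guarantees [6]. Guatto *et al.* [1] introduced BRAVE, which rotates a three-unit code to follow a drifting channel. Its largest gains over static codes assume that the drift is known. Its syndrome-only version assumes a known functional form for the drift and needs about $1/(12p\delta^4)$ rounds to resolve a misalignment $\delta$. To our knowledge, these are the best results reported for this noise model.

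A separate line of work suppresses coherent errors without estimating them, building on the spin echo [7] and on randomized decoupling [8]. Syndrome measurements turn coherent physical errors into heralded logical rotations [9]. Their accumulation can be reduced by choosing stabilizer signs [10], by leaving detected errors uncorrected [11], or by logical echoes and twirls [12,13]. These works treat small coherent rotations acting in every round. Here the unknown rotation is large and occurs only at random error times. Closest to our choice of code, Acharya, Mandayam and Ng [14] observe that the repetition code in the $Y$ basis locates both $X$ and $Z$ errors. They tell the two apart using a bath state that can be inferred from earlier syndromes.

In this work we remove the need for such information by making successive errors cancel each other. The resulting protocol, STEP, improves on Ref. [1] in three ways.

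1. It reaches the oracle rate with no model of the drift, for qubits and qutrits, even if each unit drifts differently.
2. With five units its rate is of order $p^3$ for slow drift, so its gain over the perfect code is unbounded.
3. On three qubits its lifetime is optimal up to constants, whereas that of frame tracking is provably not.

The price is that the stored state is available only at heralded times. All results below are analytical. They concern the adaptation stage of Ref. [1], and not its code-discovery stage.

The paper is organized as follows. Section II presents the idea and the figure of merit, Sec. III the noise model, and Sec. IV the protocol. Sections V and VI contain the performance guarantees and the lower bounds. Section VII discusses limitations, and Sec. VIII concludes. Proofs are given in the appendices.

## II. Echo-based QEC

### A. Framework overview

The qubit error of Ref. [1] is $E(\varphi)=\cos\varphi\,X+\sin\varphi\,Z$, with a drifting angle $\varphi(t)$. Let $|0\rangle$ be the $+1$ eigenstate of $Y$, and let $|1\rangle=X|0\rangle$. Then

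$$
E(\varphi)|0\rangle=e^{-i\varphi}|1\rangle,\qquad E(\varphi)|1\rangle=e^{i\varphi}|0\rangle. \tag{1}
$$

*Stage I: Locating the error.* In this basis the error is a flip for every $\varphi$. The repetition code therefore locates it exactly, however far the axis has moved. What remains is a logical phase of unknown size, imprinted at a known time.

*Stage II: Cancelling the phase.* The sign of that phase depends on the state of the affected qubit, which we control through Pauli pulses. If two errors at times $t_1,t_2$ act with opposite signs, they leave only $\varphi(t_2)-\varphi(t_1)$. Errors are about $1/p$ rounds apart, so this is of order $v/p$. Randomizing the overall sign of each pair makes the residues add in quadrature, which gives a rate $p(v/p)^2=v^2/p$.

### B. Figure of merit

A memory is asked to store one logical unit for $T$ rounds and returns it at a time $\tau\ge T$. No run is discarded. We measure its quality by the entanglement infidelity $\epsilon$. The infidelity averaged over pure states, used in Ref. [1], equals $\epsilon\,d/(d+1)$ in dimension $d$.

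Our guarantees have the form

$$
\epsilon\le (T+w)\,\Gamma, \tag{2}
$$

where $\Gamma$ bounds the logical error per round and $w$ bounds the mean readout delay, decoding failures aside. The *lifetime* is the largest $T$ for which $\epsilon\le 1/100$ for every admissible drift. As in Ref. [1], syndrome extraction and recovery pulses are ideal.

## III. Drifting noise

Consider an odd number $n$ of units of dimension $d$, with a fixed basis $\{|x\rangle\}_{x\in\mathbb Z_d}$ and shift $V|x\rangle=|x+1\rangle$. In each round $t$, each unit independently suffers an error with probability $p$. The error is

$$
D_tV^aD_t^\dagger,\qquad D_t=\sum_x e^{i\theta_x(t)}|x\rangle\langle x|, \tag{3}
$$

with $a$ uniform on the nonzero elements of $\mathbb Z_d$. The phases $\theta_x(t)$ are unknown, are independent of the errors and of the controller, and may differ between units. The drift has *speed at most $v$* if every difference $\theta_x-\theta_y$ changes by at most $v$ per round.

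Both benchmark channels of Ref. [1] have this form. In terms of their drift parameter $\alpha(t)$:

- For qubits, $V=X$ and $\theta_0-\theta_1=\varphi=\pi\alpha/2$.
- For qutrits with equal error weights, $\theta_0=\theta_2=0$ and $\theta_1=-2\pi\alpha/3$ (Appendix A).

For smooth qubit drifts, let $\mathcal D_r(\Omega)$ be the class of functions with $|\varphi^{(k)}|\le\Omega^k$ for $1\le k\le r$. The last derivative need only exist almost everywhere.

The *oracle* knows $D_t$ and uses the repetition code in the basis $D_t|x\rangle$, where all errors are plain shifts. Its infidelity per round is the failure probability $\lambda_n$ of the minimum-weight decoder, so $\lambda_n=O(p^{(n+1)/2})$. For qubits,

$$
\lambda_3=3p^2-2p^3,\qquad \lambda_5=10p^3-15p^4+6p^5 .
$$

The five-qubit perfect code has infidelity at least $10p^2(1-p)^3$ per round (Appendix A).

## IV. STEP

The register is kept in the form

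$$
\sum_\ell \psi_\ell\, e^{i\Phi_\ell}\,|\ell+c_1,\dots,\ell+c_n\rangle, \tag{4}
$$

where $\psi_\ell$ are the logical amplitudes and the *offsets* $c_j$ are known. In each round we measure the differences between neighboring digits and decode the shifts that occurred. A shift $a$ on a unit with offset $c$ changes the offset to $c+a$ and adds

$$
\theta_{\ell+c+a}(t)-\theta_{\ell+c}(t) \tag{5}
$$

to $\Phi_\ell$. A pulse $V^b$ changes an offset without adding a phase.

For qubits, write $s_{j,t}=(-1)^{c_j}$ for the sign of qubit $j$ before round $t$, and $e_{j,t}\in\{0,1\}$ for its error indicator. Then $\Phi_1=-\Phi_0=\Phi$, where

$$
\Phi=\sum_{j,t}e_{j,t}\,s_{j,t}\,\varphi_j(t). \tag{6}
$$

*Basic protocol.* Call a unit *closed* when its offset equals its current home offset, and *open* otherwise.

1. Encode with independent, uniformly random home offsets.
2. Record each detected error and leave it in place.
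3. When an error returns a unit to its home, draw a new uniformly random home and move the unit there with one pulse.
4. Read out at the first time $\tau\ge T$ at which all units are closed.

*Pooled protocol.* If all qubits share the same drift, an error on one can cancel an error on another. All qubits carry a common sign $s$, initially random, and we keep an integer balance $S$, initially zero. After a round with $k\ge1$ detected errors, we set $S\leftarrow S+ks$. Pulses then give all qubits the sign $-\operatorname{sgn}S$, or a fresh random sign if $S=0$. Readout occurs at the first $\tau\ge T$ with $S=0$.

Neither protocol uses $p$ or $v$, and both apply pulses only after a detected error.

*Smooth protocol.* The rules above cancel a constant angle. To cancel a polynomial of degree $r-1$, we bias future signs so that they offset the first $r$ time moments of past errors. This is the principle of higher-order sigma–delta quantization [15], with the added difficulty that the error times are random. Appendix B gives the rule, which uses $p$ and $r$ but not $\Omega$.

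## V. STEP Reaches the Oracle Rate Without Knowing the Drift

**Theorem 1 (independent drifts).** *Let $p\le1/2$, and let each unit have its own drift of speed at most $v$. For every $T\ge1$, the basic protocol satisfies Eq. (2) with*

$$
\Gamma=\lambda_n+\frac{2(d-1)^2}{d}\,\frac{nv^2}{p},\qquad w=\frac{d^n}{p}.
$$

**Theorem 2 (common drift).** *Let $p\le1/3$, and let $n\in\{3,5\}$ qubits share a drift of speed at most $v$. Put $q_1=np(1-p)^{n-1}$. Put $q_2=0$ for $n=3$ and $q_2=10p^2(1-p)^3$ for $n=5$. The pooled protocol satisfies Eq. (2) with*

$$
\Gamma=\lambda_n+\frac{v^2}{q_1}\Big(1+\frac{7q_2}{q_1}\Big),\qquad w=\frac{2}{q_1}.
$$

*For three qutrits with a common drift, pooling gives $\Gamma=3p^2-2p^3+8v^2/(3q_1)$ and $w=3/q_1$.*

Three units thus attain the oracle rate to leading order when $v\ll p^{3/2}$, and five units do so when $v\ll p^2$. In the latter regime the five-qubit rate is $10p^3$, a factor $1/p$ below that of the perfect code on the same qubits. Five qutrits likewise reach third order in $p$.

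Table I evaluates Theorem 2 on four benchmarks of Ref. [1]. There $\varphi(t)=\frac\pi2\sin^2(\pi t/2N)$ over a transition of $N$ rounds, where $N$ is the product of the batch size, sampling rate and transition time. We use the peak speed $v=\pi^2/(4N)$.

**Table I.** State-averaged infidelity per round for qubits. BRAVE entries are the simulated single-round values reported in Ref. [1], obtained with the exact drift (E) or from syndromes (S), and include its update cost. STEP entries are the upper bounds $2\Gamma/3$ for a stored state. Perfect-code entries are lower bounds.

| $p$ | $N$ | Perfect code | BRAVE | STEP, $n=3$ | STEP, $n=5$ |
|---|---|---|---|---|---|
| $10^{-2}$ | $600$ | $6.46\times10^{-4}$ | $1.0\times10^{-3}$ (E) | $5.83\times10^{-4}$ | $2.75\times10^{-4}$ |
| $10^{-2}$ | $3\times10^4$ | $6.46\times10^{-4}$ | $2.1\times10^{-4}$ (E) | $1.99\times10^{-4}$ | $6.68\times10^{-6}$ |
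| $5\times10^{-3}$ | $1800$ | $1.64\times10^{-4}$ | $1.10\times10^{-3}$ (S) | $1.35\times10^{-4}$ | $5.56\times10^{-5}$ |
| $5\times10^{-3}$ | $1.8\times10^6$ | $1.64\times10^{-4}$ | $1.2\times10^{-4}$ (S) | $4.99\times10^{-5}$ | $8.28\times10^{-7}$ |

In the second row, three-qubit STEP lies within $0.1\%$ of the oracle, while BRAVE with the exact drift is reported to lie within $7\%$. In the third row, it is eight times better than syndrome-only BRAVE. It already beats the perfect code there, which BRAVE does only for the thousandfold slower drift of the last row.

Pulse errors can be included. On qubits, the basic protocol uses $np/4$ pulses per round on average, a quarter as many as ordinary active recovery. If each fails with probability $e_{\rm gate}$, a union bound adds $npe_{\rm gate}/4$ to $\Gamma$. For the second row, with $n=3$ and $e_{\rm gate}=10^{-3}$, Theorem 1 then gives $2.06\times10^{-4}$.

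Smoother drifts can be cancelled to higher order.

**Theorem 3 (smooth drift).** *Fix $r\ge1$ and odd $n$. Let $p\le1/2$, and let each qubit have a drift in $\mathcal D_r(\Omega)$. The smooth protocol has mean readout delay at most $C/p$, and*

$$
\epsilon\le\Big(T+\frac Cp\Big)\lambda_n+C\,Tp\Big(\frac\Omega p\Big)^{2r}+C\Big(\frac\Omega p\Big)^2,
$$

*where $C$ depends only on $n$ and $r$.*

The last term is paid once, at readout, and does not grow with $T$.

## VI. STEP Is Optimal on Three Qubits, and Frame Tracking Is Not

A *three-qubit strategy* may use any encoding, any decoding, unlimited classical memory, and any quantum operations and measurements between rounds. The only restriction is that the three noisy qubits are the only quantum systems carried through each round. The strategy may know $p$, $r$, $\Omega$ and the entire drift before encoding time.

**Theorem 4 (all strategies).** *Let $\Omega\le p\le1/4$ and $T\ge2/p$. For every three-qubit strategy there is a common drift in $\mathcal D_r(\Omega)$ for which*

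$$
\epsilon\ge\frac1{84}\Big[1-\exp\Big(-c\,T\max\big\{p^2,\;p(\Omega/p)^{2r}\big\}\Big)\Big],
$$

*where $c>0$ depends only on $r$.*

A *frame tracker* uses the three-qubit bit-flip code rotated by $R_y(-\vartheta_t)^{\otimes3}$, as in the benchmarks of Ref. [1]. Its angle $\vartheta_t$ may be any randomized function of past syndromes, and its updates are free. This class contains syndrome-only BRAVE with any filter and any update policy.

**Theorem 5 (frame tracking).** *Let $p\le1/10$. Consider two drifts whose difference satisfies $|\Delta(t)|\le\pi/2$. Every frame tracker obeys, for at least one of them,*

$$
\epsilon\ge\frac14\Big[1-\exp\Big(-p\sum_{t\le T}\sin^2\frac{\Delta(t)}2\Big)\Big].
$$

A tracker learns of a misalignment through missing detection events, and the errors that go undetected are the ones that damage the logical state. Theorem 5 is consistent with the simulations of Ref. [1], where fresh logical states are supplied and the controller can learn across many logical lifetimes.

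**Corollary 6.** *Fix $r$, and let $p$ and $\Omega/p$ be below a sufficiently small constant. Over $\mathcal D_r(\Omega)$, the optimal three-qubit lifetime is*

$$
\Theta\Big(\min\big\{p^{-2},\;p^{-1}(p/\Omega)^{2r}\big\}\Big),
$$

*and STEP attains it. Every frame tracker has lifetime*

$$
O\Big(p^{-1}(p/\Omega)^{2r/(2r+1)}\Big).
$$

The oracle lifetime $p^{-2}$ is therefore attainable exactly when $\Omega=O(p^{1+1/(2r)})$. Frame tracking requires $\Omega=O(p^{2+1/(2r)})$. For example, at $r=1$ and $\Omega=p^{3/2}$, STEP lasts for order $p^{-2}$ rounds and a tracker for at most order $p^{-4/3}$.

## VII. Discussion and Future Directions

*Readout time.* STEP cannot return the state at an arbitrary prescribed round, since an unmatched error leaves an unknown phase. It therefore does not improve an experiment that must end after exactly one round. For three pooled qubits and slow drift, waiting adds a one-time infidelity of at most about $2p$. With five qubits, a fixed deadline can be met with high probability by switching to the perfect code at a closed time shortly before it. The delay bound in Theorem 1 grows exponentially with $n$, so that protocol is intended for small blocks.

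*Geometry of the drift.* The basis in Eq. (3) must be known. For qubits this means that the axis moves in a known plane, as in the benchmarks of Ref. [1] and the single-angle model of Ref. [3]. A tilt $\beta$ out of the plane produces undetected errors at a leading rate $np\sin^2\beta$. Frame tracking can in principle follow such motion, and combining it with the echo is an open problem.

*Hardware.* We have not analyzed faulty syndrome extraction. The smooth protocol may apply a pulse to every qubit in every round, and its constants are large, so Theorem 3 is a scaling result. Theorems 3–5 are proved for qubits only.

## VIII. Conclusions

For the drifting channels considered here, a fixed repetition code with syndrome-triggered pulses performs as well as a code kept in perfect alignment, up to an explicit drift term. This removes the estimation step from adaptive QEC in this setting, and with five units it turns a constant-factor gain over static codes into a gain in the order of error suppression. On three qubits, matching bounds determine the best possible lifetime for every degree of smoothness of the drift.

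## Appendix A: The basic and pooled protocols

### 1. Noise channels and the static baseline

For qubits, $E(\varphi)=e^{i\varphi Y}X$, which gives Eq. (1).

The qutrit errors of Ref. [1] are $U^\alpha X$ and $(Z^2X)^\alpha X^2$, where $U=ZX^\dagger$, $XZ=\omega ZX$ and $\omega=e^{2\pi i/3}$. We take principal powers. One has $U^3=I$ and $UX=\omega^{-1}XU$. Choose $|0\rangle$ with $U|0\rangle=|0\rangle$ and put $|x\rangle=X^x|0\rangle$. Then $U^\alpha$ has diagonal entries $1,e^{-2\pi i\alpha/3},e^{2\pi i\alpha/3}$. Hence $U^\alpha X=DXD^\dagger$ with the phases stated in Sec. III. Since $Z^2X=X^{-1}U^{-1}X$, the second error equals $(U^\alpha X)^\dagger=DX^2D^\dagger$.

In the five-qubit perfect code, the syndrome measurement resolves an error on two qubits into weight-two Pauli operators. Each, multiplied by its weight-one correction, is a nonidentity operator of weight at most three that commutes with the stabilizers. All nontrivial stabilizers have weight four, so the product is a logical error. This gives the bound $10p^2(1-p)^3$.

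### 2. Reduction to phases

For every error pattern, the state (4) remains an eigenstate of the checks. The syndrome reveals the pattern up to a common shift and does not depend on the drift. Decoding therefore fails with probability $\lambda_n$ in each round.

Consider a *reference run* in which the controller is told the true pattern. It agrees with the actual run until the first decoding failure. From now on, $\tau$ and $\Phi_\ell$ refer to the reference run. Since the event $\{\tau\ge t\}$ is decided before round $t$, a failure occurs by time $\tau$ with probability at most $\lambda_n\mathbb E\tau$.

Without a failure, the logical operation is $\operatorname{diag}(e^{i\Phi_\ell})$, whose infidelity is

$$
\frac1{d^2}\sum_{\ell,\ell'}\big[1-\cos(\Phi_\ell-\Phi_{\ell'})\big]\le\frac1d\sum_\ell\Phi_\ell^2 .
$$

Counting every failure as a total loss gives

$$
\epsilon\le\lambda_n\,\mathbb E\tau+\frac1d\sum_\ell\mathbb E\,\Phi_\ell^2. \tag{A1}
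$$

### 3. Proof of Theorem 1

*Delay.* The displacements of the units from their homes form a symmetric random walk on $\mathbb Z_d^n$. This walk does not depend on the homes. Its stationary law is uniform, so its mean return time to zero is $d^n$.

A given unit is closed at time $t$ with probability $[1+(d-1)\mu^t]/d$, where $\mu=1-pd/(d-1)\in[0,1)$. The time $\tau$ is the total length of the return cycles begun before $T$. By Wald's identity and convexity,

$$
\mathbb E\tau=\sum_{t=0}^{T-1}\big[1+(d-1)\mu^t\big]^n\le T+\frac{d^n-1}{1-\mu}\le T+\frac{d^n}p .
$$

*One excursion.* Suppose a unit leaves its home $h$ at time $t_1$, suffers errors at $t_1<\dots<t_K$, and first returns at $t_K$. Let $b_i$ be its displacement after the $i$th error, and put $f_i=\theta_{\ell+h+b_i}-\theta_{\ell+h}$. Then $f_0=f_K=0$. By Eq. (5), the excursion adds to $\Phi_\ell$ the amount

$$
\sum_{i=1}^K\big[f_i(t_i)-f_{i-1}(t_i)\big]=\sum_{i=1}^{K-1}\big[f_i(t_i)-f_i(t_{i+1})\big].
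$$

Its modulus is at most $vG$, where $G=t_K-t_1$. Its average over $h\in\mathbb Z_d$ is zero.

Condition on all errors. This fixes $\tau$ and the excursions, while their homes remain independent and uniform. Cross terms therefore vanish, and

$$
\mathbb E\,\Phi_\ell^2\le v^2\,\mathbb E\sum_{\rm excursions}G^2 .
$$

*Number of excursions.* Let $\bar C$ be the expected number of rounds $t\le\tau$ that a given unit begins closed. The expected numbers of openings and closings are $p\bar C$ and $p(\mathbb E\tau-\bar C)/(d-1)$. They are equal, so $\bar C=\mathbb E\tau/d$.

Given the history up to an opening, $G$ is geometric with parameter $p/(d-1)$. Thus $\mathbb EG^2\le2(d-1)^2/p^2$, and

$$
\mathbb E\,\Phi_\ell^2\le n\cdot\frac{p\,\mathbb E\tau}{d}\cdot\frac{2(d-1)^2v^2}{p^2}.
$$

Equation (A1) completes the proof. $\square$

### 4. Proof of Theorem 2

Rounds with more than $(n-1)/2$ errors are counted as failures, and we treat them as error-free in the reference run. The remaining rounds contain one or two errors with probabilities $q_1$ and $q_2\le q_1$. Thus $|S|\le2$, with the following transitions:

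- From $|S|=0$, one error leads to $1$ and two errors lead to $2$.
- From $|S|=1$, one error leads to $0$ and two errors leave $|S|=1$.
- From $|S|=2$, one error leads to $1$ and two errors lead to $0$.

The mean time to reach zero is at most $2/q_1$, which bounds the delay.

By summation by parts, an excursion of $S$ contributes $-\sum_tS_t[\varphi(t+1)-\varphi(t)]$ to $\Phi$. This contribution is proportional to the random initial sign, and $|S_t|$ does not depend on that sign. Cross terms again vanish.

Let $G,G'$ be independent geometric variables with parameter $q_1$. The area $\sum_t|S_t|$ is distributed as $G$ if the excursion starts at $1$, and is stochastically dominated by $2G'+G$ if it starts at $2$. The second moments are at most $2/q_1^2$ and $14/q_1^2$.

Openings occur with probability $q_1+q_2$ per closed round, and closings with probability at most $q_1$ per open round. The expected number of closed rounds is therefore at most $\mathbb E\tau/2$, and

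$$
\mathbb E\,\Phi^2\le v^2\,\frac{\mathbb E\tau}2\,\frac{2q_1+14q_2}{q_1^2}.
$$

Equation (A1) gives the qubit bound.

For three qutrits, keep a common offset by repeating each detected single shift on the other two units. The block then acts as one unit with error probability $q_1\le4/9$, to which we apply the basic protocol. Counting all multiple errors as failures, the proof of Theorem 1 gives the stated bound. $\square$

## Appendix B: The smooth protocol

We describe the rule for one qubit and drop its index. All qubits run it independently. Constants $C,c>0$ depend only on $n$ and $r$.

### 1. Extrapolation weights

Take a block of $L$ rounds. Let $\bar f_i$ be the mean of a function $f$ over the $i$th following block, for $i=1,\dots,r$. For each round $t$ of the initial block there are weights $\kappa_i(t)$ such that

$$
f(t)=\sum_{i=1}^r\kappa_i(t)\,\bar f_i\quad\text{for all polynomials of degree}<r, \tag{B1}
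$$

with $|\kappa_i(t)|\le A$. Here $A\ge1$ depends only on $r$.

To construct them, number the initial block $1,\dots,L$. The partial sum $F(t)=\sum_{u=1}^tf(u)$ is a polynomial of degree at most $r$. Interpolate it at $L,2L,\dots,(r+1)L$, using the Lagrange polynomials $l_0,\dots,l_r$ for the nodes $1,\dots,r+1$. The identity $f(t)=F(t)-F(t-1)$ then gives

$$
\kappa_i(t)=L\sum_{k=i}^r\big[l_k(t/L)-l_k((t-1)/L)\big],
$$

which is bounded by the mean value theorem.

Equation (B1) implies $\sum_i\kappa_i(t)=1$. By Taylor's theorem, every $f\in\mathcal D_r(\Omega)$ satisfies

$$
\Big|f(t)-\sum_i\kappa_i(t)\bar f_i\Big|\le C(L\Omega)^r. \tag{B2}
$$

### 2. The feedback rule

For each level $m=0,1,2,\dots$, partition time into consecutive blocks of length

$$
L_m=2^m\lceil26Ar/p\rceil .
$$

Each block has a *ledger* $(M_1,\dots,M_r)$, initially zero. A ledger is *full* if some $|M_i|$ exceeds $B_m=2A\,2^{3m/4}$. In each round $t\le T$ we do the following.

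1. Let $m_t$ be the lowest level whose current ledger is not full. Such a level exists, since only finitely many ledgers have been used.
2. Compute $g_t=-\sum_mL_m^{-1}\sum_{i=1}^rM_i^{(m,i)}$. Here $M^{(m,i)}$ is the ledger of the level-$m$ block lying $i$ blocks before the current one, taken as zero if there is no such block.
3. Set the sign $s_t=\pm1$ at random, with mean $g_t/p$.
4. After the round, put $\xi_t=e_ts_t-g_t$. Add $\kappa_i(t)\xi_t$ to entry $i$ of the current level-$m_t$ ledger, using the weights for that block.

Entry $i$ of a ledger is thus repaid evenly over the $i$th following block. Higher levels absorb rare bursts of errors.

The rule is well defined. By induction, $|\xi_t|\le2$ and $|M_i|\le B_m+2A\le2B_m$, so

$$
|g_t|\le\frac{4Ar}{L_0}\sum_{m\ge0}2^{-m/4}\le p .
$$

Let $S_t=\sum_{u\le t}e_us_u$. After round $T$, use $s_t=-\operatorname{sgn}S_{t-1}$, with $s_t=1$ if $S_{t-1}=0$. Read out at the first $\tau\ge T$ at which the balances of all qubits vanish.

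### 3. Proof of Theorem 3

*High levels are rare.* Given the past, $\xi_t$ has mean zero and variance at most $p$. Each ledger entry is therefore a martingale, with increments bounded by $2A$ and total conditional variance at most $A^2pL_m\le C2^m$.

Freedman's inequality [18] states that a martingale starting at zero, with increments bounded by $b$ and total conditional variance at most $\sigma^2$, ever reaches modulus $B$ with probability at most $2\exp[-B^2/(2\sigma^2+2bB/3)]$. A given level-$m$ ledger thus becomes full with probability at most

$$
\eta_m=2r\exp(-c\,2^{m/2}).
$$

Setting $\eta_{-1}=1$, we obtain $\Pr(m_t=m)\le\eta_{m-1}$.

*Phase up to time $T$.* Since $S_\tau=0$, subtracting a constant from $\varphi$ leaves the final phase unchanged. Put $f(t)=\varphi(t)-\varphi(T)$ for $t\le T$, and $f(t)=0$ afterwards. Substituting the definition of $g_t$ gives

$$
\sum_{t\le T}e_ts_tf(t)=\sum_{t\le T}\xi_t\Big[f(t)-\sum_i\kappa_i(t)\bar f_i\Big], \tag{B3}
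$$

where the weights and means in each bracket belong to level $m_t$. Each bracket is known before round $t$, so the summands are orthogonal.

Suppose $m_t=m$. If $T-t\ge(r+1)L_m$, the bracket is at most $C(L_m\Omega)^r$ in modulus, by Eq. (B2). Otherwise it is at most $CL_m\Omega$, because $|f|\le(r+1)L_m\Omega$ from time $t$ onwards. The second moment of (B3) is therefore at most

$$
Cp\sum_m\eta_{m-1}\big[T(L_m\Omega)^{2r}+L_m(L_m\Omega)^2\big]\le C\big[Tp(\Omega/p)^{2r}+(\Omega/p)^2\big]. \tag{B4}
$$

*Balance at time $T$.* Since $\sum_i\kappa_i=1$, the balance $S_T$ equals the sum of the unpaid parts of all ledger entries. At level $m$ only the last $r+1$ ledgers contribute, giving at most $CB_m$ in modulus. For $m\ge1$ this contribution vanishes unless one of $2(r+1)$ ledgers at level $m-1$ has become full. Minkowski's inequality gives

$$
(\mathbb ES_T^4)^{1/4}\le C\sum_mB_m\,\eta_{m-1}^{1/4}\le C .
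$$

Hence $K=1+\sum_j|S_{j,T}|$ has a bounded fourth moment.

*Readout.* After time $T$, each balance visits zero within a total time dominated by a sum of $K$ geometric variables with parameter $p$. From then on, each $|S_j|$ alternates between $0$ and $1$ at every error. Over $\lceil1/p\rceil$ rounds, the number of errors on a qubit has either prescribed parity with probability at least $(1-e^{-2})/2$. All balances thus vanish at the end of each such window with probability at least $c$. It follows that

$$
\mathbb E\big[(\tau-T)^2\,\big|\,\text{history up to }T\big]\le CK^2/p^2 ,
$$

and in particular $\mathbb E\tau\le T+C/p$.

By summation by parts, the remaining phase of each qubit is

$$
\sum_{T<t\le\tau}e_ts_t\,[\varphi(t)-\varphi(T)]=-\sum_{t=T}^{\tau-1}S_t\,[\varphi(t+1)-\varphi(t)] .
$$

Its modulus is at most $K\Omega(\tau-T)$, so its second moment is at most $C(\Omega/p)^2$. Combining this with Eq. (B4), summing over the $n$ qubits by Cauchy–Schwarz, and applying Eq. (A1) proves the theorem. $\square$

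## Appendix C: Lower bound for all strategies

### 1. Two uncorrectable channels

Let $\mathcal A$ apply one of the seven operators $I,X_j,Z_j$, with $j=1,2,3$, uniformly at random. Let $\mathcal B$ apply one of the seven products of at most two distinct $X_j$, uniformly at random.

No three-qubit code corrects $\mathcal A$ exactly [14], because correcting an erasure requires four qubits [16]. We need a quantitative version, which we derive from a case of Rains' shadow inequality [17].

**Lemma 7.** *Take any state of a reference qubit $R$ and three qubits. Apply $\mathcal A$ to the three qubits, followed by any channel from them to one qubit. The fidelity of the result with a Bell state is at most $83/84$. For $\mathcal B$ it is at most $4/7$.*

*Proof.* Mixing $\mathcal B$ with weight $7/8$ and $X_1X_2X_3$ with weight $1/8$ measures all three qubits. The output is then separable from $R$ and has Bell fidelity at most $1/2$. This proves the second claim.

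For the first claim we may take the state $\psi$ to be pure. Let $\mathbf b$ be the Bloch vector of $R$. For a Pauli operator $Q$ on the three qubits, put $\mathbf c_Q=\langle\boldsymbol\sigma_R\otimes Q\rangle$.

The channel $\mathcal A$ is the average of 21 channels, each an equal mixture of two of its operators $P,P'$. Such a channel measures the Hermitian Pauli operator $Q\propto PP'$ and then applies $P$. Reveal the outcome to the decoder. If outcome $\pm$ has probability $\pi_\pm$, it leaves $R$ with Bloch vector $\mathbf a_\pm/\pi_\pm$, where $\mathbf a_\pm=(\mathbf b\pm\mathbf c_Q)/2$.

When $R$ has Bloch vector $\mathbf u$, the Bell fidelity cannot exceed the fidelity of its marginal with $I/2$. That fidelity is $\frac12(1+\sqrt{1-|\mathbf u|^2})\le1-|\mathbf u|^2/4$. The infidelity for this pair is therefore at least

$$
\frac14\sum_\pm\frac{|\mathbf a_\pm|^2}{\pi_\pm}\ge\frac14\big(|\mathbf a_+|+|\mathbf a_-|\big)^2\ge\frac14\max\{|\mathbf b|^2,|\mathbf c_Q|^2\}.
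$$

Nine pairs give the nine single-qubit Pauli operators $Q$. Using these and one further pair, the infidelity for $\mathcal A$ is at least $\frac1{84}\big(|\mathbf b|^2+\sum_Q|\mathbf c_Q|^2\big)$.

Applying $Y\rho^TY=(\operatorname{tr}\rho)I-\rho$ to each of the four qubits gives

$$
0\le\operatorname{tr}\big(\psi\,Y^{\otimes4}\psi^TY^{\otimes4}\big)=\sum_{J\subseteq\{R,1,2,3\}}(-1)^{|J|}\operatorname{tr}\psi_J^2 .
$$

Complementary marginals of a pure state have equal purity. Expanding the one- and two-qubit purities in Pauli operators turns the right-hand side into

$$
\tfrac12\Big(|\mathbf b|^2+\sum_Q|\mathbf c_Q|^2-1-\sum_j|\mathbf b_j|^2\Big),
$$

where $\mathbf b_j$ is the Bloch vector of qubit $j$. Hence $|\mathbf b|^2+\sum_Q|\mathbf c_Q|^2\ge1$. $\square$

### 2. Proof of Theorem 4

Suppose the noise process is a mixture of sequences of channels, and that with probability $P$ the sequence contains $\mathcal A$ or $\mathcal B$ within the first $T$ rounds. Condition on such a sequence and on the classical record before that round. Everything after the round is a channel from the three qubits to the output. Lemma 7 therefore gives $\epsilon\ge P/84$.

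*Static term.* Take $\varphi\equiv0$. Each operator of $\mathcal B$ occurs with probability at least $p^2(1-p)$. Every round is thus a mixture containing $\mathcal B$ with weight $7p^2(1-p)$, and $P\ge1-e^{-5p^2T}$.

*Drift term.* Let $\chi(x)=\sin^{r+1}(\pi x)$ on $[0,1]$, and zero elsewhere. Put $L=\lceil1/p\rceil$ and

$$
\varphi(t)=a\sum_{b\ge0}\zeta_b\,\chi(t/L-b),\qquad a=c(\Omega L)^r,
$$

with independent uniform signs $\zeta_b$. Since $\Omega L\le2$, a small enough $c$ ensures $a\le\pi/4$ and $\varphi\in\mathcal D_r(\Omega)$. Averaged over the signs, different blocks of $L$ rounds carry independent noise.

A block is error-free with probability $u=(1-p)^{3L}\ge e^{-8}$. The event that its only error is on qubit $j$ at time $t$ has probability at least $pu$. On this event $\zeta_b$ affects only that error. Averaging over $\zeta_b$ replaces it by $X_j$ with probability $\cos^2\varphi(t)$ and by $Z_j$ with probability $\sin^2\varphi(t)$.

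Divide the error-free event equally among the $L$ rounds, so that each receives weight $u/L\ge pu/2$. Since $\sin^2\varphi\le\min\{1/2,\cos^2\varphi\}$, each of the seven operators of $\mathcal A$ then has weight at least $pu\sin^2\varphi(t)$ at time $t$, with the identity in all other rounds of the block. The block therefore contains $\mathcal A$ with total weight

$$
7pu\sum_{t\in\rm block}\sin^2\varphi(t)\ge c\,(\Omega/p)^{2r}.
$$

There are at least $pT/4$ complete blocks, so $P\ge1-\exp[-cTp(\Omega/p)^{2r}]$. Some choice of signs is at least as harmful as their average. Taking the worse of the two constructions proves the theorem. $\square$

## Appendix D: Lower bound for frame tracking

### 1. Proof of Theorem 5

In the code frame the error is $\cos\delta\,X+\sin\delta\,Z$, where $\delta=\varphi-\vartheta$. Expand each error pattern in Pauli operators. Two terms share a syndrome only when all three qubits are hit and the terms differ on every qubit. Such terms anticommute and have real coefficients, so their interference does not affect syndrome probabilities. Each nontrivial syndrome thus has probability $q(1-q)$, where $q=p\cos^2\delta$, for every logical state.

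The trivial-syndrome branch contains the identity with weight $(1-p)^3$ and logical $Z$ with weight $3p(1-p)^2\sin^2\delta$. It therefore contains complete logical dephasing with weight

$$
\gamma=6p(1-p)^2\sin^2\delta .
$$

Call this component a *loss*. After a loss the memory is separable from the reference, so $\epsilon\ge\frac12\Pr(\text{a loss by time }T)$.

Let $P_\delta(y)$ be the probability of obtaining syndrome $y$ without a loss in one round. At $\delta=0$ this is a normalized distribution. Put $z=p\sin^2\delta$. Using $p(1-p)-q(1-q)=z(1-p-q)$ and $p\le1/10$, we find

$$
P_\delta(y)=P_0(y)-z(1-p-q)\le P_0(y)(1-z)\qquad(y\ne0),
$$

$$
P_\delta(0)\le P_0(0)+3z-\gamma\le P_0(0)(1-z).
$$

Multiplying over rounds gives

$$
\Pr(\text{no loss})\le\mathbb E_0\exp\Big(-p\sum_{t\le T}\sin^2[\varphi(t)-\vartheta_t]\Big).
$$

Here $\mathbb E_0$ averages over the tracker's randomness and over independent syndromes drawn from $P_0$. Under this law the angles $\vartheta_t$ do not depend on the drift.

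For two drifts with misalignments $\delta$ and $\delta'$,

$$
\sin^2\delta+\sin^2\delta'\ge1-|\cos\Delta|=2\sin^2(\Delta/2).
$$

For every record, at least one of the two exponents therefore has magnitude at least $\Lambda=p\sum_{t\le T}\sin^2(\Delta(t)/2)$. The two no-loss probabilities sum to at most $1+e^{-\Lambda}$. For one of the drifts, then, $\epsilon\ge(1-e^{-\Lambda})/4$. $\square$

### 2. Proof of Corollary 6

The first statement follows from Theorems 3 and 4, since $1/100<1/84$.

For the second, let $2\le T_*\le1/\Omega$ and compare the drifts $0$ and $c(\Omega T_*)^r\chi(t/T_*)$. For small $c$ both belong to $\mathcal D_r(\Omega)$. They agree before encoding, so earlier calibration cannot distinguish them. For every $T\ge T_*$,

$$
\Lambda\ge c'\,pT_*(\Omega T_*)^{2r}.
$$

Choose $T_*=Cp^{-1}(p/\Omega)^{2r/(2r+1)}$, with $C$ large enough that $\Lambda\ge1$. This choice satisfies $T_*\le1/\Omega$ when $\Omega/p$ is small. Theorem 5 then gives $\epsilon>1/100$. $\square$
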